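\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\II{\mathrm{II}}
\def\En{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The exact lower curvature bound]{The exact lower curvature bound of a convex hypersurface in finite and infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a convex hypersurface in a Riemannian manifold has curvature $\ge\kappa$ in the sense of Alexandrov if and only if every smooth hypersurface touching it from inside has sectional curvature $\ge\kappa$ at the point of contact. The manifold may be infinite-dimensional, and no bound on its curvature is assumed. In finite dimensions, the best lower curvature bound is the essential infimum of the expression in the Gauss formula.
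\end{abstract}

\maketitle

In this note we determine exactly which lower curvature bounds hold on a convex hypersurface. Riemannian manifolds are smooth and modelled on an arbitrary Hilbert space, with a metric inducing the topology of each tangent space. Their sectional curvature is denoted by $K$.

\begin{thm}\label{main}
Let $F$ be a convex hypersurface in a Riemannian manifold $M$, where $3\le\dim M\le\infty$, and let $\kappa\in\RR$. The following are equivalent.
\begin{enumerate}[(a)]
\item The induced intrinsic metric of $F$ locally has curvature $\ge\kappa$ in the sense of Alexandrov.
\item Every smooth hypersurface that touches $F$ from inside has sectional curvature $\ge\kappa$ at the point of contact.
\end{enumerate}
If $\dim M<\infty$, then the second fundamental form $\II_F$ exists almost everywhere, and these conditions are also equivalent to the following one.
\begin{enumerate}[(a)]
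\setcounter{enumi}{2}
\item For almost every $p\in F$ and every plane $\sigma\subset T_pF$,
$$K(\sigma)+\det\II_F|_\sigma\ge\kappa.$$
\end{enumerate}
\end{thm}

If $M$ is complete and $F$ is closed, then by the globalization theorem \cite[8.31]{book}, condition (a) says that the components of $F$ are Alexandrov spaces of curvature $\ge\kappa$. Discarding the extrinsic term of the Gauss formula gives:

\begin{cor}\label{cor}
If $M$ has sectional curvature $\ge\kappa$, then every convex hypersurface in $M$ locally has curvature $\ge\kappa$, whether or not $\dim M$ is finite.
\end{cor}

For $\dim M<\infty$ the corollary is the theorem of Alexander, Kapovitch and Petrunin \cite{AKP}, which sharpened a result of Buyalo \cite{buyalo}. For flat Hilbert space it is due to Dahl \cite{dahl}. Recently Lebedeva \cite{lebedeva} proved that the boundary of any finite-dimensional Alexandrov space inherits the ambient lower curvature bound. All these results transfer an ambient bound to $F$. Theorem~\ref{main} involves only the planes tangent to $F$, retains the whole extrinsic term, and includes the converse. For example, a convex hypersurface in $\mathbb H^n$ is nonnegatively curved if and only if the product of its two smallest principal curvatures is $\ge1$ almost everywhere. For surfaces in $\RR^3$, the equivalence of (a) and (c) follows from Alexandrov's generalized Gauss theorem \cite{alexandrov}; see \cite{veronelli} for the Gauss theorem in $\mathbb H^3$.

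The plan for (b)$\Rightarrow$(a) comes from \cite{AKP}: we approximate $F$ by level sets of a perturbed and regularized distance function. As in \cite{dahl}, the regularization combines the convolutions of Lasry and Lions \cite{LL} with averaging. The main point is that a lower bound for the $2\times2$ determinants of the Hessian survives these operations, with estimates independent of the dimension.

\begin{defn}
A set $F\subset M$ is a \emph{convex hypersurface} if near each of its points it coincides with the boundary of a closed geodesically convex set $C$ with nonempty interior. A smooth hypersurface $N$ \emph{touches $F$ from inside} at $p\in F$ if there is a smooth function $\theta$ with $\theta(p)=0$ and $d_p\theta\ne0$ such that $N=\{\theta=0\}$ and $\{\theta>0\}\subset C$ near $p$.
\end{defn}

The form $\II_N=-\Hess\theta/|\nabla\theta|$ on $T_pN$ is then nonnegative, since otherwise $p$ would be the midpoint of two interior points of $C$. Thus (b) says that
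\begin{equation}\label{b}
\sqrt{\det\II_N|_\sigma}\ge a(\sigma):=\sqrt{\max\{\kappa-K(\sigma),0\}}
\end{equation}
for all planes $\sigma\subset T_pN$. Recall that $\sqrt{\det}$ is monotone and concave on nonnegative quadratic forms in two variables.

We work in a small convex ball $U\subset M$. Write $d$ for the distance in $M$. In a chart, $|\cdot|$ is the Hilbert norm and $D$ the ordinary derivative, and $h$ is called \emph{$\lambda$-concave} if $h-\lambda|x|^2/2$ is concave along straight lines. We take $U$ so small that $\Hess\dist_x^2\ge1$ for $x\in U$, and that the following holds uniformly for all normal charts centered in $U$. On the ball of radius $r$, the metric differs from the flat one by $O(r^2)$, the Christoffel symbols $\Gamma$ are $O(r)$, the curvature tensor is bounded and varies by $O(r)$, and
\begin{equation}\label{e}
d(x,y)^2=|x-y|^2+e(x,y),\qquad \|D^ke\|=O(r^{4-k})\quad(k=0,1,2).
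\end{equation}

Let $C$ be a closed convex set lying well inside $U$, and let $o\in\Int C$. Set $F=\partial C$, $f=\dist_F|_C$ and $\chi_\lambda(x)=\exp_o(\lambda\exp_o^{-1}x)$. For each $x\in C$, the set $C$ contains the geodesic cone with vertex $x$ over a fixed ball about $o$. Consequently each ray from $o$ meets $F$ once, $F$ is locally a Lipschitz graph, and for some $c>0$,
\begin{equation}\label{cone}
f\ge c(1-\lambda)\quad\text{on }\chi_\lambda(C),\qquad 0<\lambda<1.
\end{equation}
In particular, the intrinsic metric $d_F$ is complete and locally bi-Lipschitz to $d$.

\begin{lem}\label{stable}
Let $C_\lambda$ be closed convex sets with $\chi_\lambda(C)\subset C_\lambda\subset C$, and let $\pi_\lambda\colon F\to\partial C_\lambda$ be the nearest point projection. For $p,q\in F$, the intrinsic distance in $\partial C_\lambda$ between $\pi_\lambda p$ and $\pi_\lambda q$ tends to $d_F(p,q)$ as $\lambda\to1$.
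\end{lem}

\begin{proof}
By strong convexity of squared distances, the projection onto a closed convex set is well defined. On the $s$-neighborhood of the set it is locally $(1+O(s))$-Lipschitz. So $\pi_\lambda$ multiplies lengths by at most $1+o(1)$. The set $\chi_\lambda^{-1}(\partial C_\lambda)$ misses $\Int C$. Hence $\chi_\lambda^{-1}$ followed by the projection onto $C$ maps $\partial C_\lambda$ to $F$, and it also multiplies lengths by at most $1+o(1)$. The composition of the two maps moves each point of $F$ by $o(1)$ in $d$, and therefore in $d_F$.
\end{proof}

Call a function $u$ \emph{weakly $C^2$} if, in charts, $Du$ is locally Lipschitz and G\^ateaux differentiable, and $(x,v)\mapsto D^2u(x)v$ is continuous.

\begin{lem}\label{gauss}
Let $S=\{u=0\}$ be a regular level set of a weakly $C^2$ function, and set $\II=-\Hess u/|\nabla u|$. If $K(\sigma)+\det\II|_\sigma\ge\kappa$ for all planes tangent to $S$, then $S$ locally has curvature $\ge\kappa$.
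\end{lem}

\begin{proof}
Work in a small normal chart about a point of $S$; here constants may depend on $u$. For a curve parametrized by $\tau\in[0,1]$, let $\En$ be the integral of its squared speed.

\emph{Shortest paths exist.} Let $\pi$ be the retraction to $S$ along the flow of the Lipschitz field $\nabla u$. At a point of $S$ its differential is the orthogonal projection. Hence its pointwise Lipschitz constant at $x$ is at most $1+O(|u(x)|)$. Let $c_0,c_1$ be curves in $S$ with common ends and $\En\le\ell^2$. Put $w=c_1-c_0$ and $m=(c_0+c_1)/2$. Then $u(m)=O(|w|^2)$ and $\sup|w|\le\|w'\|_{L^2}$. Expanding the metric about $m$ gives
$$\En(\pi\circ m)\le\tfrac12\bigl(\En(c_0)+\En(c_1)\bigr)-\bigl(\tfrac15-O(\ell)\bigr)\|w'\|^2_{L^2}.$$
So for nearby endpoints, every minimizing sequence converges in $H^1$.

\emph{Variations.} Let $\gamma$ be a shortest path of constant speed; primes now denote covariant derivatives in $M$. Let $V$ be a Lipschitz field along $\gamma$ tangent to $S$, and let $Z_s$ be fields along $\gamma$ of Lipschitz norm $O(s^2)$. Fix a smooth field $\xi$ transverse to $S$. Define small functions $k_s(\tau)$ by requiring that
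$$c_s=\exp_\gamma w_s,\qquad w_s=sV+Z_s+k_s\xi,$$
lie in $S$. Then $k_s=O(s^2)$ uniformly. Set $G(\tau,s)=u(\exp_\gamma sV)$. The derivative $\partial_s\partial_\tau G$ is bounded, and for almost every $\tau$ it is continuous in $s$ and vanishes at $s=0$. Thus $\partial_\tau G=o(s)$ in $L^2$, and implicit differentiation gives $k_s'=o(s)$ in $L^2$. So $w_s=sV+o(s)$ in $H^1$, and
\begin{equation}\label{energy}
\En(c_s)=\En(\gamma)+2\int\<\gamma',w_s'\>+s^2\int\bigl(|V'|^2-K\,|\gamma'\wedge V|^2\bigr)+o(s^2),
\end{equation}
where $K$ is evaluated on the plane of $\gamma'$ and $V$.

Put $\nu=\nabla u/|\nabla u|$. Taking $Z_s=0$ and $V=Y-\<Y,\nu\>\nu$, with $Y$ vanishing at the ends, we get $\gamma''=-\<\gamma',\nu'\>\nu$. It follows that $\gamma$ is $C^2$ and $\gamma''=\II(\gamma',\gamma')\nu$.

The equation $u(c_s)=0$ gives $\<\nu,w_s\>=\frac{s^2}2\II(V,V)+o(s^2)$. Also $|V'|^2=|(V')^\top|^2+\II(\gamma',V)^2$, where $\top$ denotes the part tangent to $S$. Integrating by parts in \eqref{energy} and using the hypothesis, we obtain
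\begin{equation}\label{index}
\En(c_s)\le\En(\gamma)+2\<\gamma',w_s\>\big|_0^1+s^2\int\bigl(|(V')^\top|^2-\kappa|\gamma'\wedge V|^2\bigr)+o(s^2).
\end{equation}

\emph{Comparison.} Let $\gamma$ have small length $\ell>0$, and let $\zeta$ be a unit-speed shortest path through $\zeta(0)=\gamma(1)$. Write $\zeta'(0)=b\gamma'(1)+Y(1)$, where $Y\perp\gamma'$ is a tangent field with $Y'=-\<Y,\nu'\>\nu$. With $\sn_\kappa$ the model sine function, take
$$V(\tau)=b\tau\gamma'(\tau)+\frac{\sn_\kappa(\tau\ell)}{\sn_\kappa\ell}Y(\tau).$$
Choose $Z_s$ with $Z_s(0)=0$ and $Z_s(1)=\exp_{\gamma(1)}^{-1}\zeta(s)-sV(1)$. Then $c_s$ joins $\gamma(0)$ to $\zeta(s)$. Since $\zeta''\perp S$, the boundary term in \eqref{index} equals $2s\<\gamma'(1),\zeta'(0)\>+o(s^2)$. Thus $d_S(\gamma(0),\zeta(s))^2$ is at most the corresponding function in the model plane of curvature $\kappa$, up to $o(s^2)$. This differential inequality is the local criterion for curvature $\ge\kappa$ \cite[8.30]{book}.
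\end{proof}

For the next two lemmas, assume that $F=\partial C$ satisfies (b). In the normal chart centered at $x_0$, we evaluate $a$ on planes of $T_{x_0}M$.

\begin{defn}
A concave function $h$ in this chart is \emph{$(\alpha,\eta)$-good at $x$} if
$$\sqrt{\det(-D^2h(x)|_\sigma)}\ge a(\sigma)-\eta$$
whenever the restriction of $h$ to the affine plane $x+\sigma$ has a second-order Taylor expansion at $x$ whose linear term has norm $<\alpha$.
\end{defn}

\begin{lem}\label{distance}
There is a constant $\Lambda$, depending only on $U$, with the following property. For each $\eta>0$ there is $\alpha>0$ such that for all small $t>0$ and all $x_0\in C$ with $t/2\le f(x_0)\le2t$, the function
$$h=f-\Lambda t\dist_o^2,$$
written in the normal chart at $x_0$, is $(-t)$-concave on $\{|x|<t/4\}$ and $(\alpha,\eta)$-good at every point of this ball.
\end{lem}

\begin{proof}
We double the variables, as in the theory of viscosity solutions \cite{CIL}. Let $|\bar x|<t/4$, and let $V$ be a subspace of dimension $1$ or $2$. Suppose a quadratic polynomial $q$ on $\bar x+V$ touches $f|_{\bar x+V}$ from below at $\bar x$. Let $P$ be the orthogonal projection onto $\bar x+V$, and fix $\beta>0$. Consider
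$$\Phi(x,p)=d(x,p)-q(Px)+\beta|Px-\bar x|^2+k|x-Px|^2+l_k(x,p),$$
where $x$ ranges over a small closed ball about $\bar x$ and $p$ over $\{|p|\le3t\}\setminus\Int C$. By Stegall's principle \cite{stegall}, a lower semicontinuous function bounded below on a closed bounded subset of a Hilbert space attains its minimum after a suitable, arbitrarily small, linear perturbation. So we may choose a linear functional $l_k$ of norm $\le1/k$ for which $\Phi$ has a minimum point $(x,p)$. As $k\to\infty$, we have $x\to\bar x$ and $d(x,p)\to f(\bar x)\in(t/4,9t/4)$. Hence for large $k$ both points are interior to their balls.

Set $n=(x-p)/|x-p|$. By \eqref{e}, the first and second derivatives of $d(x,p)-|x-p|$ are $O(t^2)$ and $O(t)$. For a linear functional $l$, define
$$\theta(p+w)=\Phi(x,p)-\Phi\bigl(x+w+l(w)n,\;p+w\bigr).$$
Since $\partial_x\Phi=0$, the differential $d_p\theta=-\partial_p\Phi$ does not depend on $l$, and for large $k$ it equals $\<n,\cdot\>+O(t^2)$. By minimality, $\{\theta>0\}\subset C$ near $p$. So $p\in F$, and $N=\{\theta=0\}$ touches $F$ from inside at $p$.

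Write $v\in V$ as $v=\hat v+j(v)n$ with $\hat v\in T_pN$. If $n\notin V$, choose $l$ so that $l(\hat v)=j(v)$ for all $v\in V$. Since $|(x+sv)-(p+s\hat v)|$ is affine in $s$ near $0$, differentiating $\theta$ twice gives
\begin{equation}\label{test}
|\nabla\theta|\,\II_N(\hat v,\hat v)\le-D^2q(v,v)+(2\beta+Lt)|v|^2,
\end{equation}
where $L$ depends only on $U$. If $V=\RR n$, minimality in $x$ alone shows that the right side is nonnegative. Taking $\dim V=1$ and $\beta\to0$, we conclude that $f$ is $Lt$-concave.

Now let $V=\sigma$ be a plane, and suppose $|Dq(\bar x)|<2\alpha$. The equation $\partial_x\Phi=0$ gives $\|j\|\le3\alpha$ for small $t$ and large $k$. So $n\notin\sigma$, and $v\mapsto\hat v$ is $3\alpha$-close to the identity. Since $a$ is bounded and uniformly continuous, \eqref{b} and \eqref{test} yield, for small $\alpha$ and $t$,
$$\sqrt{\det(-D^2q+Lt)}\ge a(\sigma)-\eta.$$
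Finally, take $\Lambda=2L+2$. For small $t$, the function $\Lambda t\dist_o^2$ has first derivative of norm $<\alpha$ and second derivative $\ge(L+1)t$ on our ball. Both assertions follow.
\end{proof}

Fix $\eta,\alpha,t,h$ as in Lemma~\ref{distance}, and set
$$h^\eps(x)=\sup_{y\in C}\Bigl(h(y)-\frac{d(x,y)^2}{2\eps}\Bigr).$$
Both $h$ and $h^\eps$ are $(1+O(t))$-Lipschitz. Only points with $d(x,y)\le4\eps$ matter in the supremum, and $h^\eps\to h$ uniformly.

\begin{lem}\label{sup}
For all small $\eps$ and all $x_0$ as in Lemma~\ref{distance}, the function $h^\eps$ is $(-t/4)$-concave on the ball $\{|x|<\eps\}$ of the normal chart at $x_0$, and it is $(\alpha/4,3\eta)$-good at $x_0$. Its differential is $O(1/\eps)$-Lipschitz on this ball.
\end{lem}

\begin{proof}
Let $E\subset T_{x_0}M$ be a finite-dimensional subspace. Extend $h$ from $E\cap\{|x|<t/4\}$ to a concave $2$-Lipschitz function on $E$. Put $h_\rho(y)=\EE\,h(y+\rho Z)$, where $Z$ is a standard Gaussian vector in $E$. Let $|y|\le t/8$ and $A=-D^2h_\rho(y)$. For small $\rho$ we have $A\ge t/2$.

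Set $b=1+4(\sup a)^2/t$. We claim that if $\rho$ is small, depending on $E$, then for all planes $\tau\subset E$,
\begin{equation}\label{moll}
A|_\tau\le2b,\quad \bigl|Dh_\rho(y)|_\tau\bigr|<\alpha/2\quad\Longrightarrow\quad\sqrt{\det A|_\tau}\ge a(\tau)-2\eta.
\end{equation}
We use the Gaussian Poincar\'e inequality $\EE|\psi(Z)-\EE\psi(Z)|\le2\,\EE|D\psi(Z)|$ \cite{pisier}, which extends by approximation to bounded functions of locally bounded variation. Combining it with the Cauchy--Schwarz inequality for the nonnegative matrix-valued measure $-D^2h$, we get for unit $v\in\tau$
$$\EE\bigl|\partial_vh(y+\rho Z)-\partial_vh_\rho(y)\bigr|\le2\rho\sqrt{A(v,v)\tr A}.$$
Since $\tr A\le2\dim E/\rho$, the right side tends to $0$ uniformly. So with probability $1-o(1)$, the point $y+\rho Z$ lies in $\{|x|<t/4\}$, the function $h$ is twice differentiable there, and its differential on $\tau$ has norm $<\alpha$. The form $A$ is at least the average of the absolutely continuous part of $-D^2h$. Now \eqref{moll} follows from Lemma~\ref{distance} and the concavity of $\sqrt{\det}$.

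For $x\in E$ with $|x|<\eps$, put
$$g(x)=\max_{y\in E,\ |y|\le10\eps}\Bigl(h_\rho(y)-\frac{d(x,y)^2}{2\eps}\Bigr).$$
The maximized function is strongly concave in $y$, and its maximum point $y(x)$ is interior, hence smooth in $x$. Put $B=-D^2g(x)$ and $w=Dy(x)v$. By \eqref{e}, we have $Dg(x)=Dh_\rho(y)+O(\eps^2)$ and
$$B(v,v)=A(w,w)+|v-w|^2/\eps+O(\eps)(|v|^2+|w|^2).$$
Therefore
\begin{equation}\label{B}
B(v,v)\ge A(w,w)+\frac{|v-w|^2}{2\eps}-O(\eps)|v|^2.
\end{equation}
In particular, $B\ge t/4$ for small $\eps$.

Let $\sigma\subset E$ be a plane on which $Dg(x)$ has norm $<\alpha/3$. We claim that
\begin{equation}\label{detB}
\sqrt{\det B|_\sigma}\ge a(\sigma)-3\eta.
\end{equation}
If $B|_\sigma$ has an eigenvalue $\ge b$, this follows from $B\ge t/4$. Otherwise \eqref{B} gives $|v-w|^2=O(\eps b)|v|^2$ on $\sigma$. So $v\mapsto w$ maps $\sigma$ almost isometrically onto a nearby plane $\tau$, to which \eqref{moll} applies. Together with \eqref{B}, this proves \eqref{detB}. The required smallness of $\eps$ depends on $\eta,\alpha,t$, but not on $E$ or $x_0$.

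Let $\rho\to0$, and then let $E$ increase through the finite-dimensional subspaces. On each fixed such subspace, $g$ converges locally uniformly to $h^\eps$. Hence $h^\eps$ is $(-t/4)$-concave. It is also semiconvex with constant $O(1/\eps)$, being a supremum of such functions. These two properties give the Lipschitz bound for its differential \cite{LL}.

Finally, suppose $h^\eps|_\sigma$ has a second-order Taylor polynomial $q$ at $0$, with $|Dq(0)|<\alpha/4$. For $\beta>0$, the functions $g-q+\beta|x|^2$ on $\sigma$ have local minimum points tending to $0$. At these points \eqref{detB} applies, and $B|_\sigma\le-D^2q+2\beta$. It remains to let $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(b)$\Rightarrow$(a). Intersect the local convex set with a small closed ball centered at a point of $F$. A hypersurface touching the ball from inside has large second fundamental form, so (b) is preserved. We may thus assume that $F=\partial C$ as above, and that $\Lambda\dist_o^2\le1/10$ on $C$. Fix four points of $F$. We check the $(1+3)$-point comparison for them.

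Choose sequences of paths in $F$ whose lengths tend to the six intrinsic distances. In the normal chart at $o$, these paths lie in a closed separable subspace $H$ of dimension $\ge3$. Enlarging $H$ countably many times, we may assume that $\Gamma_x(v,w)\in H$ for all $x\in H\cap U$ and $v,w\in H$. Then $M_0=H\cap U$ is totally geodesic. The boundary of $C\cap M_0$ in $M_0$ is $F\cap M_0$, and in it the four points have the same intrinsic distances as in $F$.

Take $\eta,\alpha,t,\eps$ as in the lemmas, and restrict $f$ and $h^\eps$ to $M_0$. Let $e_i$ be an orthonormal basis of $H$. Let $z=\sum z_ie_i$, where the $z_i$ are independent random variables with smooth densities supported in $[-2^{-i}s,2^{-i}s]$. For small $s$, set
$$u(x)=\EE\,h^\eps(x+z)\qquad\text{on }\Omega=\{2t/3<f<3t/2\}\subset M_0.$$
The differential $Du$ is locally Lipschitz. Its derivatives in the directions $e_i$ exist and are continuous, as one sees by differentiating the densities. By the Lipschitz bound and density, $u$ is weakly $C^2$.

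Let $\sigma$ be a plane in the span of finitely many $e_i$. For almost every $z$, the function $h^\eps$ is twice differentiable along $\sigma$ at $x+z$, and $D^2u(x)|_\sigma$ is the average of these second derivatives. Since $h^\eps$ is $C^1$, it then has a second-order expansion along $\sigma$ also in the normal chart at $x+z$, given by the covariant Hessian. So Lemma~\ref{sup} applies at $x+z$. As $s\to0$, the values of $Dh^\eps$, the metric, $\Gamma$ and $a$ at $x+z$ tend uniformly to their values at $x$. Use the concavity of $\sqrt{\det}$ and the density of our planes. For small $s$ we obtain
$$\Hess u\le-t/8,\qquad\sqrt{\det(-\Hess u|_\sigma)}\ge a(\sigma)-4\eta\quad\text{for }\sigma\subset\ker du.$$
Choosing $t$, $\eps$ and $s$ small in this order, we also have $|\nabla u|\le1+\eta$ and $|u-f|<t/5$.

The function $\min\{u,t\}$, extended by $t$ to $\{f\ge3t/2\}$, is concave along geodesics in $\{f>2t/3\}$. The set $W$ where it equals $t$ is closed and lies in $\{f\ge4t/5\}$. Hence the pairs of points whose connecting geodesic lies in $W$ form an open and closed subset of $W\times W$. So the component $C'$ of $W$ containing $o$ is convex and relatively open in $W$. By \eqref{cone}, it contains $\chi_\lambda(C\cap M_0)$ for $1-\lambda=2t/c$.

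Along the geodesic from a point of $\partial C'$ to $o$, the concave function $u$ reaches values $>t$. Thus $\partial C'$ is locally a regular level set of $u$. By Lemma~\ref{gauss} and globalization, it has curvature $\ge\kappa-O(\eta)$. Let $\eta,t\to0$ and apply Lemma~\ref{stable} in $M_0$. The comparison passes to the limit, which proves (a).

\medskip
(a)$\Rightarrow$(b). Let $N$ touch $F$ from inside at $p$, and let $\sigma\subset T_pN$ be a plane. Use normal coordinates $(x,z)\in T_pN\times\RR$ at $p$, with the $z$-axis pointing inward. Since $C$ contains a ball centered on this axis, the cone condition shows that $C=\{z\ge\phi(x)\}$ near $p$, with $\phi$ Lipschitz. We have
$$\phi(0)=0,\qquad\phi(x)\le\tfrac12\II_N(x,x)+o(|x|^2).$$
In the $r$-ball, the geodesic and affine midpoints of two points at distance $\ell$ differ by $O(r\ell^2)$. So $-\phi$ is $O(r)$-concave there. Together with the preceding bound, this implies that $\phi$ is $O(r)$-Lipschitz on the $r$-ball. Along a sequence $r\to0$, the functions $\phi(r\xi)/r^2$ on $\sigma$ therefore converge locally uniformly to a convex function $\psi$ with $\psi(0)=0$ and $\psi(\xi)\le\frac12\II_N(\xi,\xi)$.

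For $\xi,\xi'\in\sigma$, put $P_r(\xi)=(r\xi,\phi(r\xi))$ and
$$J(\xi,\xi')=\int_0^1\Bigl(\frac d{d\tau}\psi\bigl(\xi+\tau(\xi'-\xi)\bigr)\Bigr)^2d\tau.$$
We claim that along our sequence,
\begin{equation}\label{expansion}
d_F\bigl(P_r(\xi),P_r(\xi')\bigr)^2=r^2|\xi-\xi'|^2+r^4\bigl(J(\xi,\xi')-\tfrac13K(\sigma)|\xi\wedge\xi'|^2\bigr)+o(r^4).
\end{equation}
Recall that the squared length of a vector $v$ at a point $y$ is $|v|^2-\frac13R(y,v,v,y)+O(|y|^3|v|^2)$. For the upper bound, lift the segment $[r\xi,r\xi']$ to $F$. By semiconvexity, the derivatives of the rescaled heights converge boundedly almost everywhere.

For the lower bound, let $(x(\tau),z(\tau))$ be any path in $F$ joining the two points with $\En\le r^2|\xi-\xi'|^2+O(r^4)$. Then
$$\int\bigl(|x'-r(\xi'-\xi)|^2+z'^2\bigr)=O(r^4).$$
So the path divided by $r$ converges to the segment $[\xi,\xi']$ in $H^1$, which determines the curvature term. Moreover, $x(\tau)$ is within $O(r^2)$ of $r\xi+r\tau(\xi'-\xi)$. Since $\phi$ is $O(r)$-Lipschitz, $z/r^2$ converges uniformly to the restriction of $\psi$ to the segment. Hence $\liminf r^{-4}\int z'^2\ge J(\xi,\xi')$. As $\int|x'|^2\ge r^2|\xi-\xi'|^2$, this proves \eqref{expansion}.

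We now use the theorems of Alexandrov and Jensen \cite[A.2, A.3]{CIL}. In finite dimensions, a semiconvex function is twice differentiable almost everywhere. A strict local maximum point of such a function is a limit of points where its Hessian is nonpositive and its gradient tends to $0$, and these points can be taken in any set of full measure. Thus for $\beta>0$ there is a point $\xi_0$ where $\psi$ has a Hessian $A$ with $0\le A\le\II_N|_\sigma+\beta$.

Let $\xi_1\xi_2\xi_3$ be an equilateral triangle with center $\xi_0$ and circumradius $\rho$. For a symmetric function $G$ of two points, write
$$[G]=\sum_{i=1}^3G(\xi_0,\xi_i)-\frac13\sum_{1\le i<j\le3}G(\xi_i,\xi_j).$$
Direct calculation gives $[\,|\xi-\xi'|^2\,]=0$ and $[\,|\xi\wedge\xi'|^2\,]=-\frac34\rho^4$. Subgradients of $\psi$ at $\xi_0+v$ equal $\nabla\psi(\xi_0)+Av+o(|v|)$. So on our four points,
$$J(\xi,\xi')=\bigl(\psi(\xi)-\psi(\xi')\bigr)^2+\tfrac1{12}A(\xi-\xi',\xi-\xi')^2+o(\rho^4).$$
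Let $m\pm s$ be the eigenvalues of $A$. Up to $o(\rho^4)$, these two terms contribute $\frac34m^2\rho^4$ and $-(\frac12m^2+\frac14s^2)\rho^4$ to $[J]$. Hence $[J]=\frac14\rho^4\det A+o(\rho^4)$, and \eqref{expansion} gives
$$T:=\lim_{r\to0}r^{-4}[d_F^2]=\tfrac14\rho^4\bigl(K(\sigma)+\det A\bigr)+o(\rho^4).$$
By the linearized law of cosines, the three $\kappa$-comparison angles at $P_r(\xi_0)$ add up to
$$2\pi-\sqrt3\,r^2\rho^{-2}\bigl(T-\tfrac14\kappa\rho^4\bigr)+o(r^2).$$
So (a) forces $T\ge\frac14\kappa\rho^4$. Letting $\rho\to0$ and then $\beta\to0$, we obtain $K(\sigma)+\det\II_N|_\sigma\ge\kappa$.

\medskip
(b)$\Leftrightarrow$(c). Let $\dim M<\infty$. By the midpoint estimate above, $F$ is locally the graph of a semiconvex function, so $\II_F$ exists almost everywhere. At such a point, for each $\beta>0$, some hypersurface with second fundamental form $\II_F+\beta$ touches $F$ from inside. Thus (b) implies (c).

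Conversely, assume (c), and let $N$ and $\phi$ be as above. Apply Jensen's theorem to $\phi-\frac12\II_N(x,x)-\frac\beta2|x|^2$. We get points $x_k\to0$ over which the inequality in (c) holds, with $D\phi(x_k)\to0$ and $D^2\phi(x_k)\le\II_N+\beta$. At these points $0\le\II_F=D^2\phi(x_k)+o(1)$. Letting $k\to\infty$ and then $\beta\to0$ gives (b).
\end{proof}

\begin{rmk}
Convexity cannot be dropped from (c)$\Rightarrow$(a): a polyhedral surface in $\RR^3$ with a vertex of total angle $>2\pi$ is flat almost everywhere. Smoothness of $M$ is used throughout our proof. The natural common generalization of Corollary~\ref{cor} and \cite{lebedeva}, in which $M$ is an infinite-dimensional Alexandrov space, is not proved here, and we do not know whether it holds.
\end{rmk}

\end{document}
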